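\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\acou}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Two-term Weyl asymptotics on contact manifolds]{Two-term Weyl asymptotics for hypoelliptic operators on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

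\begin{abstract}
This paper is about the eigenvalues of selfadjoint differential operators of even order that satisfy the Rockland condition on a closed contact manifold $M^{2n+1}$. Examples are the horizontal sublaplacian, the Kohn Laplacian, the Gover--Graham operators and the contact Laplacian. We prove that for almost every smooth conformal factor the counting function has a two-term asymptotics. For operators bounded from below its coefficients are given by the first two heat invariants.

In particular, for almost every smooth contact form on a strictly pseudoconvex CR manifold, the sublaplacian satisfies
\[
N(\lambda)=\alpha_n\lambda^{n+1}\int_M dv_\theta+\beta_n\lambda^{n}\int_M R_\theta\,dv_\theta+o(\lambda^n),
\]
where $R_\theta$ is the Webster scalar curvature and $\alpha_n,\beta_n$ are explicit positive constants. No smoothing in $\lambda$ and no dynamical assumption are involved. The formula fails on the standard sphere.
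\end{abstract}
\maketitle

\section{Introduction}

The natural Laplacians of CR and contact geometry are not elliptic, and the tool adapted to them is the Heisenberg calculus~\cite{BG}. Let $(M^{2n+1},H)$, $n\geq1$, be a closed contact manifold. Let $P$ be a selfadjoint differential operator of Heisenberg order $2m$ which is bounded from below and satisfies the Rockland condition at every point. Building on~\cite{BGS}, Ponge~\cite[\S6.1]{P1} showed that
\begin{equation}\label{heat}
\Tr e^{-tP}\sim\sum_{j\geq0}t^{\frac{j-n-1}{m}}A_j(P)\qquad\text{as }t\to0^+.
\end{equation}
He deduced the Weyl asymptotics of $P$, and for the main geometric operators he expressed its coefficient in terms of the volume. The passage from~\eqref{heat} to the eigenvalues uses Karamata's theorem, which keeps $A_0(P)$ and discards the other coefficients. The curvature first appears in $A_1(P)$.

The aim of this paper is to show that, as a rule, $A_1(P)$ too is present in the counting function, as a true second term.

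For an operator of order two this term has relative size $\lambda^{-1}$. By comparison, for the Laplacian of a closed Riemannian manifold H\"ormander's remainder~\cite{Ho} has relative size $\lambda^{-1/2}$. It was improved to $o(\lambda^{-1/2})$ by Duistermaat--Guillemin~\cite{DG} when the periodic geodesics have measure zero. Logarithmic factors were gained by B\'erard~\cite{Be} in negative curvature, and by Canzani--Galkowski~\cite{CG} for predominant metrics. These remainders are much larger than the scalar curvature term.

\subsection{Conformal families of hypoelliptic operators}
We fix a smooth positive density on $M$ and a Hermitian bundle $\cE$.

\begin{definition}\label{family}
A conformal family of order $2m$ is a family $P_f$, $f\in C^\infty(M,\R)$, of formally selfadjoint differential operators of Heisenberg order $2m\geq 2$ on $C^\infty(M,\cE)$ such that:

(i) $P_0$ satisfies the Rockland condition at every point;

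(ii) $P_f-e^{-mf}P_0$ has Heisenberg order $\leq 2m-1$;

(iii) locally, the coefficients of $P_f$ at $x$ are smooth functions of $x$ and of the jet of $f$ at $x$ of some fixed order.
\end{definition}

Such families arise when we replace a contact form $\theta$ by $e^f\theta$, keep the complex structure of $H$, and identify the $L^2$ spaces by multiplying by a power of $e^f$. By~\cite[\S3.5]{P1} this covers the following operators, where CR means strictly pseudoconvex CR:\smallskip

(a) the horizontal sublaplacian $\Delta_{b;k}$ of a contact manifold, $k\neq n$;

(b) the Kohn Laplacian $\square_{b;p,q}$ of a CR manifold, $0<q<n$;

(c) the Gover--Graham operators $\boxdot^{(k)}_\theta$ of a CR manifold, $k\neq n+1$;

(d) Rumin's contact Laplacian, in every degree.\smallskip

\noindent Moreover, any selfadjoint Rockland operator $P$ of order $2m$ belongs to the family $e^{-mf/2}Pe^{-mf/2}$.

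Each $P_f$ has discrete spectrum. We do not require it to be bounded from below, and we set
\[
N(P_f;\lambda)=\#\{\text{eigenvalues of $P_f$ in }(0,\lambda^m]\},
\]
where eigenvalues are counted with multiplicity.

\subsection{Two-term spectral asymptotics}
We understand ``almost every'' in the sense of prevalence~\cite{HSY}.

\begin{definition}
A property holds for almost every $f\in C^\infty(M,\R)$ if there is a compactly supported probability measure $\mathbb P$ on $C^\infty(M,\R)$ such that, for \emph{every} $f_0$, the property holds at $f_0+g$ for $\mathbb P$-almost all $g$.
\end{definition}

Such a property holds in particular on a $C^\infty$-dense set. The main result is the following.

\begin{theorem}\label{main}
Let $(P_f)$ be a conformal family of order $2m$. Let $\gamma:[1,\infty)\to[1,\infty)$ satisfy $\gamma(\lambda)\leq C_\eps\lambda^\eps$ for every $\eps>0$. Then for almost every $f\in C^\infty(M,\R)$ the following hold.

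1) There are real numbers $\nu_0(P_f)$ and $\nu_1(P_f)$ such that, as $\lambda\to\infty$,
\begin{equation}\label{twoterm}
N(P_f;\lambda)=\nu_0(P_f)\lambda^{n+1}+\nu_1(P_f)\lambda^n+O\big(\lambda^n/\gamma(\lambda)\big).
\end{equation}

2) If $P_f$ is bounded from below, we can take
\[
\nu_j(P_f)=\Gamma\Big(1+\frac{n+1-j}{m}\Big)^{-1}A_j(P_f),\qquad j=0,1.
\]
The measure $\mathbb P$ depends only on $(M,H)$ and $\gamma$.
\end{theorem}

For instance, the remainder is almost surely $O(\lambda^ne^{-\sqrt{\log\lambda}})$.

The leading term of~\eqref{twoterm} is known in much greater generality (see \cite{Met}, \cite{MS}, \cite{P1}, \cite{DH}, \cite{CHT}, \cite{LMSZ}). Remainder estimates based on the wave equation were obtained by Melrose~\cite{Mel} in a setting that includes contact $3$-manifolds, and by Savale~\cite{Sa} on quasi-contact $4$-manifolds. See also~\cite{Iv} for the related semiclassical theory. On compact Heisenberg manifolds the spectrum is explicit, and Strichartz~\cite{St} bounded the remainder by $\lambda^n$ up to a logarithm. We have found no asymptotics with remainder $o(\lambda^n)$ in the literature.

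The proof compares $P_f$ with operators on the Heisenberg group that agree with it in Darboux charts. It has three steps.

First, the spectral functions of these operators have two-term expansions. This uses the generator of dilations as a conjugate operator, following Mourre~\cite{Mo} and Jensen--Mourre--Perry~\cite{JMP}.

Second, changing $f$ in a Carnot--Carath\'eodory ball of radius $r$ changes the error of the comparison by at most $(r^2\lambda)^n$, up to logarithms. Ordinary cut-offs would only give $(r^2\lambda)^{n+1/2}$. The gain comes from cutting off with compactly supported contact vector fields. We also use an iteration over nested balls as in~\cite{BH} and~\cite{BL}.

Third, we perturb $f$ at random along the boundaries of the charts. Averaging turns a real perturbation into an absorbing one, as in Lloyd's model~\cite{Ll}, and so the error has negligible mean. The boundaries meet only $O(r^{-2n-1})$ balls. Hence the inequality of McDiarmid~\cite{Mc} bounds the fluctuations by about $r^{n-1/2}\lambda^n$. Combining rank bounds with this inequality is a familiar device in random matrix theory (see, e.g.,~\cite{GL}).

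\subsection{Weyl asymptotics and CR geometry}
Let $M^{2n+1}$ be a closed strictly pseudoconvex CR manifold with pseudohermitian contact form $\theta$. Set $dv_\theta=\theta\wedge d\theta^n$. The sublaplacian $\Delta_b=\Delta_{b;0}$ is the operator of the form $\int\sum(|Z_ju|^2+|\bar Z_ju|^2)\,dv_\theta$, where $Z_1,\dots,Z_n$ is a frame of $T_{1,0}$ orthonormal for $-id\theta(Z,\bar W)$. The Webster scalar curvature $R_\theta$ is normalized to be $n(n+1)$ on the unit sphere with $\theta=i\sum z_jd\bar z_j$. Set
\[
I_n=\int_\R\Big(\frac u{\sinh u}\Big)^ndu,\qquad
J_n=\int_\R\Big[1-\Big(\frac u{\sinh u}\Big)^n\Big]\frac{du}{u^2},
\]
\[
\alpha_n=\frac{2I_n}{(4\pi)^{n+1}n!\,(n+1)!},\qquad
\beta_n=\frac{n^2I_n-(n-1)J_n}{n\,(4\pi)^{n+1}n!\,(n+1)!}.
\]

\begin{theorem}\label{CR}
We have $\beta_n>0$. For almost every smooth pseudohermitian contact form $\theta=e^f\theta_0$ we have
\begin{equation}\label{CRlaw}
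N(\Delta_b;\lambda)=\alpha_n\lambda^{n+1}\int_Mdv_\theta+\beta_n\lambda^n\int_MR_\theta\,dv_\theta+o(\lambda^n).
\end{equation}
\end{theorem}

In dimension $3$ we have $\alpha_1=\frac1{32}$ and $\beta_1=\frac1{64}$. Then~\eqref{CRlaw} says that the individual eigenvalues satisfy
\[
\lambda_k(\Delta_b)=\Big(\frac{32\,k}{\int_M dv_\theta}\Big)^{1/2}-\frac14\,\frac{\int_M R_\theta\,dv_\theta}{\int_M dv_\theta}+o(1)\qquad\text{as }k\to\infty.
\]

\begin{remark}
The words ``almost every'' cannot be dropped. On the standard sphere the holomorphic polynomials homogeneous of degree $j$ are eigenfunctions with eigenvalue $nj$, so $N(\Delta_b;\lambda)$ has jumps of size at least $c\lambda^n$. We do not obtain a criterion for~\eqref{CRlaw} to hold for a given contact form.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{s2} we study small perturbations of left-invariant operators on the Heisenberg group, and in Section~\ref{s3} we estimate their local solutions. In Section~\ref{s4} we compare $P_f$ with such operators and bound the effect of a local change of $f$. Section~\ref{s5} contains the averaging argument. Theorems~\ref{main} and~\ref{CR} are proved in Sections~\ref{s6} and~\ref{s7}.

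\section{Nearly invariant operators on the Heisenberg group}\label{s2}

In this section we expand the spectral function of an operator which is close to a left-invariant one.

\subsection{Nearly invariant operators}
Let $\bH=\R\times\R^{2n}$ be the Heisenberg group, with coordinates $y=(y_0,y')$, dilations $t.y=(t^2y_0,ty')$ and left-invariant vector fields
\[
X_0=\partial_0,\qquad X_j=\partial_j-\tfrac12y_{n+j}\partial_0,\qquad X_{n+j}=\partial_{n+j}+\tfrac12y_j\partial_0 .
\]
Thus $[X_j,X_{n+j}]=X_0$. We write $B(x,r)$ for the Carnot--Carath\'eodory balls, $B_r=B(0,r)$, and $\langle y\rangle=(1+y_0^2+|y'|^4)^{1/4}$.

If $I$ is a word of length $|I|$ in $1,\dots,2n$, then $X_I$ is the corresponding product. The Folland--Stein space $W^k$ has the norm $\|u\|_k^2=\sum_{|I|\leq k}\|X_Iu\|^2$, where $\|\cdot\|$ is the $L^2$ norm, and $W^{-k}$ is its dual. Functions are vector valued. We set $q=2m(n+1)$, so that $W^q$ consists of continuous functions.

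Let $L^0$ be a formally selfadjoint left-invariant differential system which is homogeneous of degree $2m$ and satisfies the Rockland condition. We use the following standard consequences of this condition (see~\cite{HN} and~\cite[\S3.3, \S5.5]{P1}). The operator $L=L^0$ is hypoelliptic, and
\begin{equation}\label{maximal}
\|u\|_{W^{k+2m}(B(y,1))}\leq C_k\big(\|Lu\|_{W^k(B(y,2))}+\|u\|_{L^2(B(y,2))}\big),\qquad k\geq0.
\end{equation}
It is selfadjoint with domain $W^{2m}$, and $L+i:W^{k+2m}\to W^k$ is invertible for $k\in2m\mathbb Z$. For $k$ in a bounded range these properties persist, with uniform constants, when we add a formally selfadjoint operator $\sum_{|I|\leq2m}b_IX_I$ such that the $b_I$ and sufficiently many $X_Jb_I$ are uniformly small.

\begin{definition}
A nearly invariant operator is a positive multiple of a formally selfadjoint operator
\[
L=L^0+\sum_{|I|\leq2m}b_IX_I,\qquad b_I\in C_c^\infty(B_5),\quad\|b_I\|_{C^{N_0}}\leq\eps_0.
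\]
Here $N_0$ is a large integer depending on $n$ and $m$, and $\eps_0>0$ is small depending on $L^0$.
\end{definition}

Only finitely many derivatives of the $b_I$ are estimated below, and this determines $N_0$ and $\eps_0$. In the proofs we may assume that the multiple is $1$.

For $x\in B_5$ and $h\in[-1,1]$ we set
\begin{equation}\label{Lh}
L_h=L^0+\sum_{|I|\leq 2m}h^{2m-|I|}\,b_I\big(x\cdot(h.y)\big)X_I .
\end{equation}
For $h\neq0$ the change of variable $y\mapsto x\cdot(h.y)$ makes $L_h$ unitarily equivalent to $h^{2m}L$. Let $V=2y_0\partial_0+y'\cdot\partial_{y'}$. As the $b_I$ have compact support, each coefficient $b$ of the sum in~\eqref{Lh} satisfies
\begin{equation}\label{coef}
|X_JV^jb|\leq C\eps_0|h|^{|J|},\qquad |X_JV^j\partial_h^lb|\leq C\langle y\rangle^{2l}.
\end{equation}
All estimates in this section and the next are uniform in $x$ and $h$.

\subsection{Boundary values of the resolvent}
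Let $D=V+n+1$ be the skew-adjoint generator of dilations. Set $L_h^{(0)}=L_h$ and $L_h^{(j+1)}=[L_h^{(j)},D]$. Since $[bX_I,D]=(|I|b-Vb)X_I$, the $L_h^{(j)}$ are bounded from $W^{k+2m}$ to $W^k$, and
\begin{equation}\label{mourre}
L_h^{(1)}=2mL_h+O(\eps_0)\qquad\text{in }\mathcal L(W^{2m},L^2).
\end{equation}
The dilations preserve each $W^k$, and conjugating $L_h^{(j)}$ by them gives a family that is differentiable in norm. This justifies the commutations with $D$ made below.

\begin{lemma}\label{lap}
If $\frac12\leq\Re\zeta\leq2$ and $0<\Im\zeta\leq2$, then
\[
|\acou{(L_h-\zeta)^{-1}\varphi}{\varphi}|\leq C\sum_{j\leq3}\|D^j\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
We follow the method of~\cite{JMP}. For $N\geq2$ set
\[
L_h(\tau)=\sum_{j\leq N}\frac{(-i\tau)^j}{j!}L_h^{(j)},\qquad
\varphi(\tau)=\sum_{j\leq N}\frac{(i\tau)^j}{j!}D^j\varphi .
\]
By~\eqref{mourre} we have $L_h(\tau)=(1-2im\tau)L_h+O(\eps_0\tau+\tau^2)$. For $t\in\R$ and $0\leq\tau\leq1$ we have
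\[
|(1-2im\tau)t-\zeta|\geq c(\tau+\Im\zeta)(1+|t|).
\]
To see this, use the real part when $|t-\Re\zeta|\geq\frac14$ and the imaginary part otherwise. The spectral theorem and a Neumann series now give $\tau_0>0$ such that $G(\tau)=(L_h(\tau)-\zeta)^{-1}$ exists for $0\leq\tau\leq\tau_0$, with
\begin{equation}\label{G}
\|G(\tau)\|_{L^2\to W^{2m}}\leq C(\tau+\Im\zeta)^{-1}.
\end{equation}
For $\tau>0$ this remains true when $\Im\zeta=0$.

Let $\Phi(\tau)=\acou{G(\tau)\varphi(\tau)}{\varphi(-\tau)}$. Up to the terms in $\tau^N$ we have $L_h'(\tau)=-i[L_h(\tau),D]$ and $\varphi'(\tau)=iD\varphi(\tau)$. Also $G[L_h(\tau),D]G=DG-GD$. As $D$ is skew-adjoint, the main terms of $\Phi'$ cancel. What remains is
\begin{multline}\label{Phi'}
\Phi'(\tau)=\tau^N\big[c_1\acou{GL_h^{(N+1)}G\varphi(\tau)}{\varphi(-\tau)}\\
+c_2\acou{GD^{N+1}\varphi}{\varphi(-\tau)}+c_3\acou{G\varphi(\tau)}{D^{N+1}\varphi}\big],
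\end{multline}
with constants $c_j$ depending only on $N$. Moreover,
\begin{equation}\label{Phi}
\acou{(L_h-\zeta)^{-1}\varphi}{\varphi}=\Phi(\tau_0)-\int_0^{\tau_0}\Phi'(\tau)\,d\tau .
\end{equation}
The lemma follows by taking $N=2$ and using~\eqref{G}.
\end{proof}

We shall apply this to $\varphi=T^{n+1}\sigma$, where $T=(L_h+i)^{-1}$ and $\sigma\in W^{-q}$. We have $DT=TD+TL_h^{(1)}T$. Hence $D^j\varphi$ is a sum of terms $BD^l\sigma$, $l\leq j$, where $B$ is a product of factors $T$ and $L_h^{(k)}$ of total order $-q$. In particular,
\begin{equation}\label{vectors}
\|D^j\varphi\|\leq C\sum_{l\leq j}\|D^l\sigma\|_{-q}.
\end{equation}

\subsection{The spectral function}
For a bounded Borel set $A\subset\R$, let $e_L(x;A)$ be the trace of the kernel of $1_A(L)$ at $(x,x)$. This is a positive measure in $A$.

\begin{proposition}\label{expansion}
Let $L$ be nearly invariant. There are bounded measurable functions $c_0,c_1$ on $B_5$ such that, uniformly in $x\in B_5$,
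\[
e_L(x;(0,\lambda^m])=c_0(x)\lambda^{n+1}+c_1(x)\lambda^n+O(\lambda^{n-\frac12}).
\]
\end{proposition}

\begin{proof}
Take $\sigma=\delta\otimes e$, where $\delta$ is the Dirac mass at $0$ and $e$ is a unit vector. Since $D\delta=-(n+1)\delta$, formula~\eqref{Phi} applies to $\varphi=T^{n+1}\sigma$. We want to differentiate it with respect to $h$. By~\eqref{coef} this costs powers of $\langle y\rangle$, so we use weights.

Let $p\geq0$. Conjugation by $\langle t.y\rangle^p$ changes each $L_h^{(j)}$ by $O(t)$. Taking for $t$ a small constant shows that $T$ is bounded from $\langle y\rangle^{-p}W^k$ to $\langle y\rangle^{-p}W^{k+2m}$. Taking for $t$ a small multiple of $\tau$ shows that $G(\tau)$ has norm $O(\tau^{-p-1})$ from $\langle y\rangle^{-p}L^2$ to $\langle y\rangle^{-p}W^{2m}$.

The distribution $\sigma$ has compact support. So the resolvent identity and~\eqref{coef} show that each $D^j\varphi$ is a $C^3$ function of $h\in[-1,1]$ with values in $\langle y\rangle^{-p}L^2$, for every $p$. In the same way $\Phi(\tau)$ and $\Phi'(\tau)$ are $C^3$ in $h$ for $\tau>0$. The $h$-derivatives of~\eqref{Phi'} of order $\leq3$ contain at most five factors $G(\tau)$, and the weights they require do not depend on $N$. They are therefore $O(\tau^{N-N_1})$, with $N_1$ independent of $N$. We take $N=N_1$. By dominated convergence, \eqref{Phi} extends continuously to $\Im\zeta=0$, and its boundary value is bounded in $C^3$ as a function of $h$.

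Summed over an orthonormal basis of vectors $e$, the spectral measure of $\varphi$ for $L_h$ is $(1+t^2)^{-n-1}e_{L_h}(0;dt)$. By Stieltjes inversion, $e_{L_h}(0;dt)$ has a continuous density on $(\frac12,2)$, whose value $\varrho(x,h)$ at $t=1$ is bounded in $C^3([-1,1]_h)$. The automorphism $y\mapsto(-1).y$ fixes $0$ and conjugates $L_h$ to $L_{-h}$. Hence $\varrho$ is even in $h$, and
\[
\varrho(x,h)=\varrho_0(x)+\varrho_1(x)h^2+O(|h|^3).
\]
Finally, $e_{L_h}(0;A)=h^{2n+2}e_L(x;h^{-2m}A)$. So for $\lambda\geq1$ we get
\[
\frac d{d\lambda}e_L(x;(0,\lambda^m])=m\lambda^n\varrho(x,\lambda^{-1/2}).
\]
As $e_L(x;(0,1])$ is bounded, integrating gives the result.
\end{proof}

\section{Local solutions and contact vector fields}\label{s3}

In this section we bound the solutions of $(L-z)u=0$ on a ball. From now on $z$ is a large complex number with $|\arg z|\leq\pi/4$, and we write
\begin{equation}\label{notation}
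|z|=\lambda^m,\qquad h=\lambda^{-1/2},\qquad\zeta=h^{2m}z,\qquad\ell=\log(1/h).
\end{equation}

Let $\kappa$ be a real compactly supported function on $\R$ which is smooth up to $0$ from either side. For $0<\eps\leq1$ consider the convolution along the center,
\[
S^\kappa_\eps v(y)=\int\eps\kappa(\eps t)\,v(y_0+t,y')\,dt .
\]
It commutes with all the $X_j$.

\begin{lemma}\label{quasi}
For $0<\eta\leq1$ and $v\in C^\infty_c(\bH)$ we have
\[
|S^\kappa_\eps v(0)|\leq C_\kappa(\eps/\eta)^{1/2}\big(\|(L_h-\zeta)v\|_q+\eta\|v\|_q\big).
\]
\end{lemma}

\begin{proof}
The components of $S^\kappa_\eps v(0)$ are $\acou v\sigma$, with $\sigma=\eps\kappa(\eps y_0)\delta(y')\otimes e$. The Sobolev inequality on unit balls along the center gives $\int|u(t,0)|^2dt\leq C\|u\|_q^2$. Hence $\|\sigma\|_{-q}\leq C\eps^{1/2}$. Each $D^j\sigma$ has the same form as $\sigma$, with $\kappa$ replaced by a combination of the $(t\partial_t)^l\kappa$. So by~\eqref{vectors}, $\varphi=T^{n+1}\sigma$ satisfies $\|D^j\varphi\|\leq C\eps^{1/2}$ for $j\leq3$.

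Assume $\Im\zeta\geq0$, the other case being symmetric, and set $\zeta'=\zeta+i\eta$. By Lemma~\ref{lap},
\[
\|(L_h-\bar\zeta')^{-1}\varphi\|^2=(\Im\zeta')^{-1}\Im\acou{(L_h-\zeta')^{-1}\varphi}\varphi\leq C\eps/\eta .
\]
It remains to write $\acou v\sigma=\acou{(L_h-i)^{n+1}(L_h-\zeta')v}{(L_h-\bar\zeta')^{-1}\varphi}$.
\end{proof}

\begin{proposition}\label{sup}
Let $L$ be nearly invariant, $x\in B_5$ and $h^{2/3}\leq r\leq1$. If $(L-z)u=0$ on $B(x,r)$, then
\[
|u(x)|^2\leq Cr^{-2}\lambda^n\ell^2\,\|u\|^2_{L^2(B(x,r))}.
\]
\end{proposition}

\begin{proof}
Set $\rho=h/r$, so that $h\leq\rho\leq h^{1/3}$. After rescaling we have $(L_h-\zeta)u=0$ on $B_{1/\rho}$, and we may assume that $u$ has $L^2$ norm $1$ there. We must show that $|u(0)|\leq C\rho\ell$.

Let $\chi(y)=\chi_0(\rho.y)$, where $\chi_0\in C_c^\infty(B_{1/2})$ is real and equal to $1$ on $B_{1/4}$. By~\eqref{maximal} the $W^{q+2m+2}$ norm of $u$ near $\supp\chi$ is bounded. Consider the contact vector field
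\[
Y=\chi X_0+\sum_{j=1}^n\big((X_{n+j}\chi)X_j-(X_j\chi)X_{n+j}\big).
\]
For $1\leq k\leq2n$ the $X_0$ component of $[X_k,Y]$ cancels, so that
\[
[X_k,Y]=\sum_{j=1}^n\big((X_kX_{n+j}\chi)X_j-(X_kX_j\chi)X_{n+j}\big).
\]
This is horizontal, with coefficients $O(\rho^2)$. By~\eqref{coef} we also have $Yb=O(\rho^2)$ for each coefficient $b$ of $L_h$. The same bounds hold for derivatives. Thus $[L_h,Y]$ has order $\leq2m$ and coefficients $O(\rho^2)$. It follows that $w=Yu\in C^\infty_c(\bH)$ satisfies
\begin{equation}\label{w}
\|w\|_q\leq C,\qquad\|(L_h-\zeta)w\|_q\leq C\rho^2,\qquad\|w-X_0(\chi u)\|_{q+2m}\leq C\rho .
\end{equation}

Next let $S=S_\eps^\kappa$, with $\kappa\in C_c^\infty(\R)$ and $\rho\leq\eps\leq1$. We claim that
\begin{equation}\label{Sw}
\|Sw\|_q\leq C\eps,\qquad\|(L_h-\zeta)Sw\|_q\leq C\rho^2 .
\end{equation}
The first bound follows from~\eqref{w}, because $SX_0$ has norm $O(\eps)$. For the second we write
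\[
[b,S]v(y)=\int\eps\kappa(\eps t)\big(b(y)-b(y_0+t,y')\big)v(y_0+t,y')\,dt .
\]
Since $X_0b$ and its derivatives are $O(\rho^2)$, the norm of $[b,S]$ on $W^q$ is $O(\rho^2/\eps)$. Integrating by parts shows that the norm of $[b,S]X_0$ is $O(\rho^2)$. The last estimate in~\eqref{w} then gives $\|[L_h,S]w\|_q\leq C(\rho^2+\rho^3/\eps)$, and~\eqref{Sw} follows.

Now fix $\kappa\in C_c^\infty(-1,1)$ with integral $1$, and write $S_\eps=S_\eps^\kappa$. The distributions $2\kappa(2t)-\kappa(t)$ and $\delta-\kappa*\kappa$ have integral zero, so they have compactly supported primitives. Hence
\[
S_{2\eps}-S_\eps=\eps^{-1}S_\eps^{\kappa_-}X_0,\qquad S_{2\eps}+S_\eps=S_\eps^{\kappa_+},\qquad 1-S_1^2=S_1^{\kappa_0}X_0 ,
\]
where $\kappa_\pm$ are smooth and $\kappa_0$ has a jump at $0$. Let $\eps_j=2^{-j}$ and choose $J$ with $\rho\leq\eps_J<2\rho$. On the segment $y'=0$, $|y_0|\leq 4/\rho$, we have $\chi=1$ and $w=X_0u$. Telescoping the squares $S_{\eps_j}^2$ therefore gives
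\[
u(0)=S_1^{\kappa_0}w(0)+\sum_{j=1}^J\eps_j^{-1}S^{\kappa_-}_{\eps_j}\big(S^{\kappa_+}_{\eps_j}w\big)(0)+S_{\eps_J}^{\kappa*\kappa}(\chi u)(0).
\]
We apply Lemma~\ref{quasi} to each term. For the first we take $\eta=\rho^2$ and use~\eqref{w}. For the $j$-th term of the sum we take $\eta=\rho^2/\eps_j$ and use~\eqref{Sw}. For the last we take $\eta=\rho$ and use $\|(L_h-\zeta)\chi u\|_q\leq C\rho$. Each term is then $O(\rho)$. As $J=O(\ell)$, this proves the proposition.
\end{proof}

\section{Comparison with nearly invariant operators}\label{s4}

In this section we reduce~\eqref{twoterm} to an estimate for a difference of resolvents. We then bound the effect on this difference of a local change of $f$. We fix a conformal family $(P_f)$ and a function $f_1$.

\subsection{Charts}
Near a point of $M$ take a Darboux chart, and trivialize $\cE$ so that the $L^2$ norm becomes that of $\bH$. Composing with a dilation by a small factor $t$ turns $t^{2m}P_{f_1}$ into $L^0+O(t)$ on $B_5$, in the $C^{N_0}$ norm of the coefficients. Here $L^0$ is the model operator of $P_{f_1}$ at the point. Cutting off the term $O(t)$ on both sides, we get a nearly invariant operator which equals $P_{f_1}$ on $B_4$, even with $\eps_0$ replaced by $\eps_0/2$.

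We choose finitely many such charts, indexed by $a$, with operators $L_a$ and Euclidean balls $\Omega_a\Subset B_1$ that cover $M$. We write $U_a$ for the ball $B_2$ of the chart, and we take a partition of unity $0\leq\psi_a\in C_c^\infty(\Omega_a)$.

If $0\leq\psi\leq1$ is a smooth cut-off, then so is $\chi=e^{1-1/\psi}$, and
\begin{equation}\label{flat}
|\nabla^j\chi|\leq C_j\chi^{1/2}\qquad\text{for all }j\geq0.
\end{equation}
Take $\chi_a\in C_c^\infty(B_3)$ of this kind, equal to $1$ on $U_a$, and set
\[
f_a=f_1+\chi_a(f-f_1),\qquad L_{a,f}=L_a+P_{f_a}-P_{f_1}.
\]
Then $L_{a,f}=P_{f_a}$ on $B_4$ and $L_{a,f}=P_f$ on $U_a$. There is a neighborhood $\cU$ of $f_1$ in $C^\infty(M,\R)$ such that every $L_{a,f}$ with $f\in\cU$ is nearly invariant. We fix a bounded subset $\cB\subset\cU$. All estimates in this section and the next are uniform for $f\in\cB$.

From now on $B(x,r)$ refers to a fixed Carnot--Carath\'eodory distance on $M$. At small scales it is comparable with the distances of the charts, and $B(x,r)$ has volume $\asymp r^{2n+2}$. So for $h^{3/5}\leq r\leq r_0$, Proposition~\ref{sup} applies to $P_f$ on $M$, and to $L_{a,f}$ on $B_4$.

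We shall use it as follows. Let $P$ be one of these operators, and let $S$ be bounded on $L^2$ of an open set. Suppose that the range of $S$ consists of solutions of $(P-z)u=0$, and that of $S^*$ of solutions of $(P-\bar z)u=0$. Then $S$ has the continuous kernel
\begin{equation}\label{ev}
S(x,y)=\mathrm{ev}_x\circ S\circ\mathrm{ev}_y^*,
\end{equation}
where $\mathrm{ev}_x$ and $\mathrm{ev}_y$ are the evaluations on the two Hilbert spaces of solutions.

\subsection{The error of the comparison}
For $\Im z>0$ set
\[
K_{a,f}(z)=1_{U_a}\big[(P_f-z)^{-1}-(L_{a,f}-z)^{-1}\big]1_{U_a},
\]
\[
\Theta_f(z)=(\Im z)\sum_a\int\psi_a(x)\tr K_{a,f}(z;x,x)\,dx .
\]
Formula~\eqref{ev} applies to $K_{a,f}(z)$, whose norm is at most $2/\Im z$. Proposition~\ref{sup} gives
\begin{equation}\label{Kbound}
|K_{a,f}(z;x,y)|\leq C\lambda^n\ell^2/\Im z\quad(x,y\in\Omega_a),\qquad|\Theta_f(z)|\leq C\lambda^n\ell^2 .
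\end{equation}
By~\eqref{ev} and~\eqref{maximal} this kernel is also Lipschitz on $\Omega_a\times\Omega_a$, with constant $O(h^{-C}/\Im z)$. Testing on a small Euclidean ball shows that an operator $S$ with $\Lambda$-Lipschitz kernel satisfies
\begin{equation}\label{interp}
|S(x,x)|\leq C\big(t^{-2n-1}\|S\|+t\Lambda\big),\qquad x\in\supp\psi_a,\quad0<t\leq t_0 .
\end{equation}
It follows that $\Theta_f(z)$ is continuous in $f$, and that $\Theta_f(z)/\Im z$ is holomorphic in $z$.

We may enlarge $\gamma$ in Theorem~\ref{main}. We multiply it by $\log(e\lambda)$ and then replace it by $\sup_{t\geq1}\gamma(t)\min(1,(\lambda/t)^{1/2})$. Thus we may assume that $\gamma$ is nondecreasing and unbounded, and that $\lambda^{-1/2}\gamma(\lambda)$ is nonincreasing. With the notation~\eqref{notation} we let
\[
\Sigma=\{z;\ h^{9/4}\leq\arg z\leq\pi/8\}.
\]

\begin{proposition}\label{tauber}
Let $f\in\cB$ and assume that, for all large $z\in\Sigma$,
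\begin{equation}\label{goal}
|\Theta_f(z)|\leq\frac{C\lambda^n}{\gamma(\lambda)\log\lambda}.
\end{equation}
Then~\eqref{twoterm} holds.
\end{proposition}

\begin{proof}
Let $\mu$ be the counting measure of the eigenvalues of $P_f$, and set $\mu_0=\sum_a\int\psi_a(x)e_{L_{a,f}}(x;\cdot)\,dx$. By Proposition~\ref{expansion},
\begin{equation}\label{mu0}
\mu_0((0,\lambda^m])=\nu_0\lambda^{n+1}+\nu_1\lambda^n+O(\lambda^{n-\frac12}).
\end{equation}

Call $g\in C_c^\infty([t-w,t+w])$ a bump of width $w$ at $t$ if $|g^{(j)}|\leq Cw^{-j}$ for $j\leq2$. Set $\tilde g(u+iv)=(g(u)+ivg'(u))\chi(v/w)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $|\bar\partial\tilde g|\leq C|v|/w^2$. We apply the Helffer--Sj\"ostrand formula $g(P)=\frac1\pi\iint\bar\partial\tilde g(z)(P-z)^{-1}du\,dv$ to $P_f$ and to $L_{a,f}$. Using~\eqref{Kbound} and $K_{a,f}(\bar z)=K_{a,f}(z)^*$, we get for large $t$ and $w\leq t/10$
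\[
\Big|\int g\,d(\mu-\mu_0)\Big|\leq\frac C{w^2}\int_{t-w}^{t+w}\!\int_0^w|\Theta_f(u+iv)|\,dv\,du .
\]
Write $t=\lambda^m$ and suppose that $w\geq c\lambda^{-17/16}t$. The part of the rectangle outside $\Sigma$ has relative area $O(\lambda^{-1/16})$. We use~\eqref{Kbound} on this part and~\eqref{goal} on the rest. This gives
\begin{equation}\label{bump}
\Big|\int g\,d(\mu-\mu_0)\Big|\leq\frac{C\lambda^n}{\gamma(\lambda)\log\lambda}.
\end{equation}
The right-hand side is increasing for large $\lambda$.

Now let $E=\lambda^m$ and $w=\lambda^{-17/16}E$. Let $g_\pm$ be smooth functions that rise from $0$ to $1$ in a fixed way on $[1,2]$. We let $g_-$ fall back to $0$ on $[E-w,E]$ and $g_+$ on $[E,E+w]$. Up to $O(1)$, the number $N(P_f;\lambda)$ lies between $\int g_-d\mu$ and $\int g_+d\mu$.

Take a partition of unity that is dyadic in $t$ for $t\leq E/2$, and dyadic in the distance to $E$ beyond. It writes $g_\pm$ as a fixed function plus $O(\log\lambda)$ bumps to which~\eqref{bump} applies. Hence $\int g_\pm d(\mu-\mu_0)=O(\lambda^n/\gamma(\lambda))$. On the other hand, \eqref{mu0} gives $\int g_\pm d\mu_0=\nu_0\lambda^{n+1}+\nu_1\lambda^n+O(\lambda^{n-1/16})$. This proves~\eqref{twoterm}.
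\end{proof}

\subsection{Local changes of the conformal factor}

\begin{proposition}\label{influence}
Let $z\in\Sigma$ and $h^{1/2}\leq r\leq r_0$, with $r_0$ small. If $f,f'\in\cB$ agree outside a ball $B(x,r)$, then
\[
|\Theta_f(z)-\Theta_{f'}(z)|\leq Cr^{2n}\lambda^n\ell^5 .
\]
\end{proposition}

\begin{proof}
By~\eqref{Kbound}, the part of the integrals over $\overline{B(x,3r)}$ contributes $O(r^{2n+2}\lambda^n\ell^2)$.

Let $(P,P')$ be either $(P_f,P_{f'})$ or $(L_{a,f},L_{a,f'})$. In the second case $P=P'$ unless $B(x,r)$ meets $\supp\chi_a$, so we may assume that $B(x,3r)\subset B_4$. Let $O$ be the complement of $\overline{B(x,3r)}$ in $M$ or in $\bH$, and set
\[
S=1_O\big[(P'-z)^{-1}-(P-z)^{-1}\big]1_O .
\]
By~\eqref{ev} this operator has a continuous kernel. So it is enough to bound its trace norm by $Cr^{2n}\lambda^n\ell^5/\Im z$.

Let $\mathcal H_t$ be the space of $L^2$ solutions of $(P-z)u=0$ on $B(x,t)$. By the resolvent identity, $-S$ is the composition of three maps:
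\begin{itemize}
\item $(P-z)^{-1}1_O$, regarded as a map into $\mathcal H_{3r}$;
\item the restriction $R:\mathcal H_{3r}\to\mathcal H_{2r}$;
\item $1_O(P'-z)^{-1}(P'-P)$.
\end{itemize}
The first and third have norm $O(h^{-3})$ on $L^2$. For the third this is seen by taking the adjoint.

Write $R=R_p\cdots R_1$, where each $R_j$ is a restriction that decreases the radius by $r/p$, and $p=O(\ell)$. Integrating the bound of Proposition~\ref{sup} gives the Hilbert--Schmidt estimate
\[
\|R_j\|_{HS}^2\leq Cr^{2n+2}(p/r)^2\lambda^n\ell^2=:d .
\]
By the singular value decomposition, $R_j$ is the sum of an operator of rank $\leq4d$ and an operator $R_j'$ with $\|R_j'\|\leq\frac12$ and $\|R'_j\|_{HS}^2\leq d$. Then $R-R'_p\cdots R'_1$ has rank $\leq4pd$, while $R'_p\cdots R'_1$ has trace norm $\leq2^{2-p}d$.

We take for $p$ the integer part of a large multiple of $\ell$. Then $S$ is the sum of an operator of rank $\leq4pd\leq Cr^{2n}\lambda^n\ell^5$ and an operator of trace norm $\leq|z|^{-1}$. The first $4pd$ singular values of $S$ are at most $\|S\|\leq2/\Im z$, and the others add up to at most $|z|^{-1}$. This is the required bound.
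\end{proof}

\section{Averaging along the boundaries of the charts}\label{s5}

In this section we show that $\Theta_f(z)$ becomes negligible when $f$ is averaged along one suitable direction. Let $\cW=\bigcup_a\partial\Omega_a$.

We take a radius $r=r(h)\to0$ with $r^{-1}=h^{-o(1)}$, and a smooth function $\phi\geq0$ on $M$, depending on $h$, such that
\begin{equation}\label{phi}
|\nabla^j\phi|\leq C_jr^{-2j}\phi^{1/2}\quad(j\geq0),\qquad\phi\geq1\text{ within distance $r$ of }\cW .
\end{equation}

\begin{proposition}\label{average}
Let $z\in\Sigma$ be large, and assume that $f+s\phi\in\cB$ for $|s|\leq h^{1/4}$. Then
\[
\Big|\frac1{\sqrt{\pi h}}\int_{-h^{1/4}}^{h^{1/4}}e^{-s^2/h}\,\Theta_{f+s\phi}(z)\,ds\Big|\leq C .
\]
\end{proposition}

\begin{proof}
By~\eqref{interp} it is enough to show that the same average of $1_{\Omega_a}K_{a,f+s\phi}(z)1_{\Omega_a}$ has operator norm $O(h^k)$ for every $k$. We do this by moving $s$ into the upper half-plane.

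\smallskip\noindent\emph{Step 1: a holomorphic substitute for the resolvent.}
Let $P^s=P_{f+s\phi}$ and set
\[
Q(s)=e^{ms\phi/2}P^se^{ms\phi/2}-P^0 .
\]
By Definition~\ref{family}, $Q(s)$ is formally selfadjoint of order $\leq2m-1$, and $Q(0)=0$. Its coefficients are smooth functions of $x$, of a jet of $f$ and of a jet of $s\phi$. Let $\sum_{l=1}^Ns^lQ_l$ be its Taylor polynomial. Each $Q_l$ is formally selfadjoint, and by~\eqref{phi} its coefficients are bounded by $h^{-o(1)}\phi^{1/2}$. For real $|s|\leq h^{1/4}$, the coefficients of the Taylor remainder are $O(h^{N/5})$.

On the rectangle $|\Re s|\leq h^{1/4}$, $0\leq\tau=\Im s\leq h^{1/2}$, we define
\[
\cP(s)=h^{2m}\Big(P^0+\sum_{l=1}^Ns^lQ_l\Big)-\zeta e^{ms\phi}.
\]
Let $\|u\|_*$ be the norm of $W^{2m}$ in which each horizontal derivative carries a factor $h$. The maximal estimate and interpolation give
\begin{equation}\label{ell}
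\|u\|_*\leq C(\|\cP(s)u\|+\|u\|).
\end{equation}
We have $\Im(\zeta e^{ms\phi})\geq c(h^{9/4}+\tau\phi)$ and $|\Im s^l|\leq l\tau$. Therefore
\[
-\Im\acou{\cP(s)u}u\geq ch^{9/4}\|u\|^2+c\tau\|\phi^{1/2}u\|^2-\tau h^{1-o(1)}\|u\|_*\|\phi^{1/2}u\| .
\]
The last term is at most $\frac c2\tau\|\phi^{1/2}u\|^2+h^{5/2-o(1)}\|u\|_*^2$ in absolute value. Using~\eqref{ell} and $\frac52>\frac94$, we obtain
\[
h^{9/4}\|u\|^2+\tau\|\phi^{1/2}u\|^2\leq C\|\cP(s)u\|\,\big(\|u\|+\|\cP(s)u\|\big).
\]
Together with~\eqref{ell} this yields
\begin{align}
\|u\|_*&\leq Ch^{-9/4}\|\cP(s)u\|,\label{inv}\\
\|u\|_*&\leq Ch^{-1/2}\|\cP(s)u\|\qquad\text{if $\tau=h^{1/2}$ and $\phi\geq1$ on $\supp u$}.\label{abs}
\end{align}
Since $\cP(0)$ is invertible, \eqref{inv} and continuity show that $\cP(s)$ is invertible on the whole rectangle. The operator
\[
\tilde R(s)=h^{2m}e^{ms\phi/2}\cP(s)^{-1}e^{ms\phi/2}
\]
is holomorphic in $s$ and has norm $O(h^{-3})$. For real $s$ it differs from $(P^s-z)^{-1}$ by $O(h^{N/5-5})$.

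The same construction applies to $L_{a,f+s\phi}$, with $\phi$ replaced by $\chi_a\phi$. Indeed, this operator equals $P_{f_a+s\chi_a\phi}$ on $B_4$ and does not depend on $s$ off $\supp\chi_a$. Moreover, by~\eqref{flat}, $\chi_a\phi$ satisfies the derivative bounds in~\eqref{phi}. We get operators $\cP_a(s)$ and $\tilde R_a(s)$, and $\cP_a(s)=\cP(s)$ on $U_a$.

\smallskip\noindent\emph{Step 2: absorption.}
Let $\Im s=h^{1/2}$, and let $v$ be supported in $\overline{\Omega}_a$ with $\|v\|=1$. On $U_a$ the function $u=\cP(s)^{-1}v-\cP_a(s)^{-1}v$ satisfies $\cP(s)u=0$.

The $r$-neighborhood of $\partial\Omega_a$ contains a Euclidean neighborhood of width $cr^2$. So for any fixed $J$ there are cut-offs $\xi_0,\dots,\xi_J\in C_c^\infty(U_a)$, with derivatives $h^{-o(1)}$, such that:
\begin{itemize}
\item $\xi_0=1$ on $\Omega_a$;
\item $\xi_{j+1}=1$ near $\supp d\xi_j$;
\item $\phi\geq1$ on $\supp\xi_j$ for $j\geq1$.
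\end{itemize}
Then
\[
\|\cP(s)\xi_ju\|=\|[\cP(s),\xi_j]\xi_{j+1}u\|\leq h^{1-o(1)}\|\xi_{j+1}u\|_* .
\]
For $j\geq1$, \eqref{abs} gives $\|\xi_ju\|_*\leq h^{1/3}\|\xi_{j+1}u\|_*$. By~\eqref{inv} we have $\|\xi_0u\|_*\leq h^{-2}\|\xi_1u\|_*$ and $\|\xi_Ju\|_*\leq h^{-3}$. As $J$ is arbitrary, we conclude that for every $k$,
\begin{equation}\label{top}
\big\|1_{\Omega_a}\big(\tilde R(s)-\tilde R_a(s)\big)1_{\Omega_a}\big\|=O(h^k)\qquad\text{when }\Im s=h^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: shifting the contour.}
In the average of $1_{\Omega_a}K_{a,f+s\phi}(z)1_{\Omega_a}$ we replace the resolvents by $\tilde R(s)$ and $\tilde R_a(s)$, at a cost $O(h^{N/5-5})$. By Cauchy's theorem we may then integrate over the other three sides of the rectangle. On the vertical sides $|e^{-s^2/h}|\leq e^{1-h^{-1/2}}$. On the top side $|e^{-s^2/h}|\leq e$ and~\eqref{top} applies. As $N$ is arbitrary, this proves the proposition.
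\end{proof}

\section{Random conformal factors and spectral asymptotics}\label{s6}

In this section we construct the measure $\mathbb P$ and prove the main theorem.

For large integers $k$ set
\[
r_k=k^{-20}\gamma(4^{k+1})^{-2},\qquad\text{so that }r_k^{-1}=2^{o(k)}.
\]
Let $(x_{k,i})_i$ be a maximal $r_k$-separated subset of $M$. We dilate and translate, in fixed Darboux charts, a cut-off satisfying~\eqref{flat}. This gives functions $\chi_{k,i}\geq0$ which are equal to $1$ on $B(x_{k,i},r_k)$, are supported in $B(x_{k,i},Cr_k)$, and satisfy
\[
|\nabla^j\chi_{k,i}|\leq C_jr_k^{-2j}\chi_{k,i}^{1/2}.
\]
For each $k$ their supports have bounded overlap. Hence the series
\[
g_\omega=\sum_k2^{-k/8}\sum_i\omega_{k,i}\,\chi_{k,i}
\]
converges in $C^\infty(M,\R)$, uniformly for $|\omega_{k,i}|\leq2$. We let $\mathbb P$ be the law of $g_\omega$ when the $\omega_{k,i}$ are independent and uniformly distributed on $[-1,1]$. It has compact support.

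We use McDiarmid's inequality~\cite{Mc} in the following form. Let $F$ be a complex function of $p$ independent variables that changes by at most $c$ when one variable is changed. Then
\begin{equation}\label{mcd}
\operatorname{Prob}\big(|F-\mathbb EF|\geq tc\sqrt p\,\big)\leq4e^{-t^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $f_0$ and a point $\omega^*$ of the cube $\prod[-1,1]$. We apply Section~\ref{s4} with $f_1=f_0+g_{\omega^*}$. There is $k_1$ such that $f_0+g_\omega\in\cU$ whenever the coordinates $\omega_{k,i}$ with $k<k_1$ are close enough to those of $\omega^*$ and the others lie in $[-2,2]$. Let $\cB$ be the set of these functions. The cube is compact, so finitely many such neighborhoods cover it. By Proposition~\ref{tauber} and Fubini's theorem, part 1) will follow if we fix the coordinates with $k<k_1$ and show that~\eqref{goal} holds almost surely.

Let $k$ be large, and let $\Sigma_k$ be the part of $\Sigma$ where $2^{-k-1}\leq h\leq2^{-k}$. Let $\mathcal I$ be the set of indices $i$ such that $x_{k,i}$ is within distance $2r_k$ of $\cW$. The balls $B(x_{k,i},r_k/2)$, $i\in\mathcal I$, are disjoint. They lie in a Riemannian $Cr_k$-neighborhood of $\cW$, which has volume $O(r_k)$. Hence
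\[
|\mathcal I|\leq Cr_k^{-2n-1}.
\]
Since the balls $B(x_{k,i},r_k)$ cover $M$, the function $\phi=\sum_{i\in\mathcal I}\chi_{k,i}$ satisfies~\eqref{phi} with $r=r_k$.

Fix $z\in\Sigma_k$, and condition on all the variables except the $\omega_{k,i}$, $i\in\mathcal I$. We regard $F=\Theta_{f_0+g_\omega}(z)$ as a function of the latter.

We first estimate its mean. Adding $s\phi$ to $g_\omega$, with $|s|\leq h^{1/4}$, translates each of these variables by $2^{k/8}s$, and $|2^{k/8}s|\leq2^{-k/8}$. This changes their joint law by at most $|\mathcal I|2^{-k/8}$ in total variation. By~\eqref{Kbound},
\[
\big|\mathbb EF-\mathbb E\,\Theta_{f_0+g_\omega+s\phi}(z)\big|\leq C\lambda^nk^2|\mathcal I|\,2^{-k/8}.
\]
We average over $s$ against the Gaussian of Proposition~\ref{average}, whose mass on the interval tends to $1$. This gives
\[
|\mathbb EF|\leq C\lambda^n2^{-k/10}.
\]

Next, by Proposition~\ref{influence}, changing one variable changes $F$ by at most $c=Cr_k^{2n}\lambda^nk^5$. Since $n\geq1$ and $\lambda\leq4^{k+1}$,
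\[
kc\,|\mathcal I|^{1/2}\leq Ck^6r_k^{n-1/2}\lambda^n\leq Ck^{-4}\lambda^n/\gamma(\lambda).
\]
So by~\eqref{mcd}, outside an event of probability $\leq4e^{-k^2}$ we have
\begin{equation}\label{final}
|\Theta_{f_0+g_\omega}(z)|\leq Ck^{-4}\lambda^n/\gamma(\lambda).
\end{equation}

By~\eqref{Kbound} and Cauchy's estimates, $\Theta_f$ is Lipschitz on $\Sigma_k$ with constant $2^{Ck}$, uniformly for $f\in\cB$. Hence~\eqref{final} holds on all of $\Sigma_k$, with a larger constant, as soon as it holds on a fixed net of $2^{C'k}$ points. The series $\sum2^{C'k}e^{-k^2}$ converges. By the Borel--Cantelli lemma, almost surely \eqref{final} holds on $\Sigma_k$ for all large $k$. This implies~\eqref{goal} and proves 1).

Suppose finally that $P_f$ is bounded from below. Since $\gamma$ tends to infinity, integrating~\eqref{twoterm} gives
\[
\Tr e^{-tP_f}=\Gamma\big(1+\tfrac{n+1}m\big)\nu_0\,t^{-\frac{n+1}m}+\Gamma\big(1+\tfrac nm\big)\nu_1\,t^{-\frac nm}+o(t^{-\frac nm}).
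\]
Comparing this with~\eqref{heat} proves 2).
\end{proof}

\begin{remark}
We used only that the $\psi_a$ are bounded, nonnegative and compactly supported in $\Omega_a$. So for a fixed measurable set $A\subset M$ we may replace them by $1_A\psi_a$. The theorem then holds for $\sum_{0<\lambda_j\leq\lambda^m}\int_A|u_j|^2$, where $(u_j)$ is an orthonormal eigenbasis. In 2) the heat densities are now integrated over $A$.
\end{remark}

\section{Weyl asymptotics and CR geometry}\label{s7}

In this section we compute the two coefficients for the sublaplacian of a strictly pseudoconvex CR manifold.

\begin{proof}[Proof of Theorem~\ref{CR}]
By~\cite{BGS} and~\cite[\S6]{P2}, $A_0(\Delta_b)$ and $A_1(\Delta_b)$ are multiples of $\int dv_\theta$ and $\int R_\theta\,dv_\theta$ by constants depending only on $n$. In view of Theorem~\ref{main} it remains to compute these constants. We do so on the unit sphere, where $\int dv_\theta=(2\pi)^{n+1}$ and $R_\theta=n(n+1)$.

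On the spherical harmonics of bidegree $(j,k)$, the operator $\Delta_b+\frac{n^2}2$ has the eigenvalue $2(j+\frac n2)(k+\frac n2)$, with multiplicity $\frac{j+k+n}n\binom{j+n-1}{n-1}\binom{k+n-1}{n-1}$ (see~\cite{Fo}). Its zeta function is therefore $\frac{2^{1-s}}nZ(s-1)Z(s)$, where
\[
Z(s)=\sum_{j\geq0}\binom{j+n-1}{n-1}\Big(j+\frac n2\Big)^{-s}=\frac1{\Gamma(s)}\int_0^\infty\frac{t^{s-1}\,dt}{(2\sinh\frac t2)^n}.
\]
In the half-plane $\Re s>n-2$ the only pole of $Z$ is $s=n$, with residue $1/(n-1)!$. The integral formula gives
\[
Z(n+1)=\frac{I_n}{n!},\qquad Z(n-1)=-\frac{n(n-1)}{4\,n!}J_n .
\]
Taking residues at $s=n+1$ and $s=n$, we find that the first two heat coefficients of $\Delta_b+\frac{n^2}2$ are $2^{-n}Z(n+1)$ and $\frac{2^{1-n}}nZ(n-1)$. Multiplying the heat trace by $e^{n^2t/2}$ gives
\[
A_0(\Delta_b)=\frac{I_n}{2^n\,n!},\qquad A_1(\Delta_b)=\frac{n^2I_n-(n-1)J_n}{2^{n+1}\,n!}.
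\]
As $\nu_0=A_0/(n+1)!$ and $\nu_1=A_1/n!$, we obtain the stated values of $\alpha_n$ and $\beta_n$.

Finally, an integration by parts gives
\[
J_n=n\int_\R\Big(\frac u{\sinh u}\Big)^n\frac{u\coth u-1}{u^2}\,du\leq\frac n3I_n .
\]
Hence $\beta_n>0$.
\end{proof}

\begin{remark}
For the Kohn Laplacian $\square_{b;p,q}$ with $0<q<n$, the coefficients $A_0$ and $A_1$ are again universal multiples of $\int dv_\theta$ and $\int R_\theta\,dv_\theta$ (\cite{BGS}, \cite[\S6]{P2}). So it too satisfies~\eqref{CRlaw} for almost every $\theta$, with constants depending only on $n$, $p$ and $q$.
\end{remark}

\end{document}
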